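\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\pa}{\partial}
\newcommand{\na}{\nabla}
\newcommand{\la}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\cG}{\mathcal G}
\newcommand{\jb}[1]{\langle #1\rangle}

\begin{document}
\title[Couette flow without thermal diffusivity]{A short proof of the stability of
Couette flow for the 2D Boussinesq system without thermal diffusivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masmoudi, Said-Houari and Zhao proved that Couette flow is asymptotically stable for
the viscous, non-diffusive Boussinesq system on $\T\times\R$, under small
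Gevrey-$\frac1s$ perturbations with $\frac13<s\le1$. We give a short proof of their
theorem. It rests on one energy estimate for the vorticity and the density, in linear
coordinates and with an explicit weight. It also improves the rate of convergence of
the density to $t^{-3}$.
\end{abstract}
\maketitle

\section{Introduction}

A shear flow in a stratified fluid is subject to two competing effects. The shear mixes
a disturbance to small scales, while buoyancy turns density variations into new
vorticity. We study this competition for a fluid that is viscous but does not conduct
heat:
\begin{equation}\label{eq:B}
\pa_tv+v\cdot\na v+\na P=\Delta v-\bar\rho\,e_2,\qquad
\pa_t\bar\rho+v\cdot\na\bar\rho=0,\qquad \na\cdot v=0,
\end{equation}
with $(x,y)\in\T\times\R$. The steady state of interest is the Couette flow
$v_s=(y,0)$ with density $\rho_s=1-r_0y$.

Without viscosity, Yang and Lin \cite{YL} found the linear decay rates near this state.
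Bedrossian, Bianchini, Coti Zelati and Dolce \cite{BBCD} followed Gevrey perturbations
of size $\ep$ up to times of order $\ep^{-2}$. With dissipation in both equations,
nonlinear stability holds in Sobolev spaces; see Deng, Wu and Zhang \cite{DWZ}.

In \eqref{eq:B} the density perturbation does not decay, and it can sustain chains of
nonlinear echoes. Masmoudi, Said-Houari and Zhao \cite{MSZ} proved asymptotic stability
in the Gevrey classes $\frac1s<3$, building on the method of Bedrossian and Masmoudi
\cite{BM} for the Euler equations. Zillinger \cite{Z} showed that Gevrey $3$ is critical
for a simplified linearization around traveling waves. Sinambela, Zhao and Zi
\cite{SZZ2,SZZ3} treated the related Stokes-transport equation. As far as we know, the
long argument in \cite{MSZ} is the only existing proof of their theorem. Our aim is to
replace it by a short one.

Put $u=v-v_s=(u^x,u^y)$ and $\omega=\pa_xu^y-\pa_yu^x$. The perturbation solves
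\begin{equation}\label{eq:sys}
\left\{\begin{aligned}
&\pa_t\omega+y\pa_x\omega+u\cdot\na\omega=\Delta\omega-\beta_1\pa_x\theta,\\
&\pa_t\theta+y\pa_x\theta+u\cdot\na\theta=\beta_2u^y,\\
&u=\na^\perp\psi=(-\pa_y\psi,\pa_x\psi),\qquad\Delta\psi=\omega .
\end{aligned}\right.
\end{equation}
If $r_0=\gamma^2>0$, then $\theta=(\bar\rho-\rho_s)/r_0$ and
$(\beta_1,\beta_2)=(\gamma^2,1)$. If $r_0=0$, then $\theta=\bar\rho-\rho_s$ and
$(\beta_1,\beta_2)=(1,0)$. We write $g_0=\frac1{2\pi}\int_\T g\,dx$, $g_{\ne}=g-g_0$, and
\[
\|g\|_{\cG^\la}^2=\sum_{k\in\Z}\int_\R e^{2\la(|k|+|\eta|)^s}|\hat g(k,\eta)|^2\,d\eta .
\]

\begin{theorem}\label{thm}
Let $\beta_1,\beta_2\in\R$, $\frac13<s\le1$ and $\la_0>\la'>0$. There is
$\ep_0\in(0,\frac12]$, depending only on these parameters, with the following property.
Suppose that $0<\ep\le\ep_0$ and
\begin{equation}\label{eq:data}
\|\omega_{in}\|_{\cG^{\la_0}}^2+\|\theta_{in}\|_{\cG^{\la_0}}^2\le\ep^2,\qquad
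\|(\psi_{in})_0\|_{L^1(\R)}\le\ep .
\end{equation}
Then the solution of \eqref{eq:sys} is global, and
\begin{equation}\label{eq:decay}
\|\omega_{\ne}(t)\|_2\lesssim\frac{\ep}{\jb t^2},\qquad
\|u^x_{\ne}(t)\|_2\lesssim\frac{\ep}{\jb t^3},\qquad
\|u^y(t)\|_2\lesssim\frac{\ep}{\jb t^4}.
\end{equation}
Let $\Phi(t,y)=\int_0^tu^x_0(\tau,y)\,d\tau$. There is $\theta_\infty$ with
$\|\theta_\infty\|_{\cG^{\la'}}\lesssim\ep$ such that
\begin{equation}\label{eq:scat}
\big\|\theta(t,x+ty+\Phi(t,y),y)-\theta_\infty(x,y)\big\|_{\cG^{\la'}}
\lesssim\frac{\ep^2+|\beta_2|\ep}{\jb t^3}.
\end{equation}
If moreover $\theta_{in}$ is integrable with integral zero, then
$(\theta_\infty)_0\in L^1(\R)$ and $\int_\R\int_\T\theta_\infty\,dx\,dy=0$.
\end{theorem}

The two choices of $(\beta_1,\beta_2)$ above give Theorems 1.1 and 1.2 of \cite{MSZ}.
Indeed, those theorems assume \eqref{eq:data} together with further mean and moment
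conditions, which imply that $\theta_{in}$ is integrable with integral zero. In place of
$\ep^2\jb t^{-3}$ in \eqref{eq:scat}, they have the larger term
$\ep^2\jb t^{-1}\ln(e+t)$. No estimate from \cite{MSZ} or from the other references is
used below.

\subsection{Notation and conventions}
Frequencies are written $\zeta=(k,\eta)\in\Z\times\R$, and $\int d\zeta$ means
$\sum_k\int d\eta$. We set $|\zeta|=|k|+|\eta|$. For vectors and scalars alike,
$\jb\cdot=1+|\cdot|$. The Fourier transform is unitary, and a multiplier has the same
name as its symbol. The norm and inner product of $L^2$ are $\|\cdot\|_2$ and
$(\cdot,\cdot)$. All unknowns are real. Constants in $\lesssim$ and $\approx$ may depend
on $\beta_1,\beta_2,s,\la_0,\la'$, but not on $\ep$, $t$ or the frequencies. The variable
$t$ is often omitted from symbols.

\section{Main ideas and outline of the proof}

The proof in \cite{MSZ} has three heavy components. These are weights constructed
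recursively over the critical time intervals, a new unknown that requires fourth-order
elliptic estimates, and a nonlinear change of coordinates. We avoid them as follows.
\begin{enumerate}
\item We give extra weight to a mode only near its own critical time, through an explicit
factor $B$. This factor is not monotone in time, but it varies so slowly that a shrinking
Gevrey radius absorbs its growth.
\item With this weight, the ordinary viscous dissipation controls the velocity well enough
to close the estimate. The rates \eqref{eq:decay} are recovered afterwards from Duhamel's
formula.
\item The mean vorticity decays like $t^{-5/4}$ in the highest norm. So the mean flow is a
harmless transport term, and $\Phi$ is needed only in the last step.
\end{enumerate}

Several ingredients come from earlier work. The weighted Gevrey energy, the splitting into
transport and reaction terms, and the idea of favoring the resonant mode are from
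\cite{BM}. The size of one echo and the use of the heat equation for $\psi_0$ are from
\cite{MSZ}. Paying for echoes with Gevrey radius is the mechanism behind the proofs of
Landau damping in \cite{MV,BMM,GNR}. Our bounded multiplier $M$ is a variant of those of
Wei and Zhang \cite{WZ} and Knobel \cite{K}. What we add is the factor $B$ and the way it
is combined with the dissipation.

\subsection{Linear change of coordinates}
Let $z=x-ty$, and let $f,\rho,\phi$ denote $\omega,\theta,\psi$ as functions of $(t,z,y)$.
From now on $\na=(\pa_z,\pa_y)$, $\na_L=(\pa_z,\pa_y-t\pa_z)$ and
$\Delta_L=\na_L\cdot\na_L$. The change of variables has Jacobian one, so \eqref{eq:sys}
becomes
\begin{equation}\label{eq:frame}
\pa_tf+U\cdot\na f=\Delta_Lf-\beta_1\pa_z\rho,\qquad
\pa_t\rho+U\cdot\na\rho=\beta_2\pa_z\phi,
\end{equation}
where $\Delta_L\phi=f$ and $U=\na^\perp\phi=(u_0^x,0)+\na^\perp\phi_{\ne}$. Note that
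$\pa_yu^x_0=-f_0$. Incompressibility gives $(U\cdot\na f)_0=-\pa_y^2(u^xu^y)_0$, and hence
\begin{equation}\label{eq:heat}
\pa_t\phi_0-\pa_y^2\phi_0=N,\qquad
N=(u^xu^y)_0=-\big((\pa_y-t\pa_z)\phi_{\ne}\;\pa_z\phi_{\ne}\big)_0 .
\end{equation}
We use the two symbols
\[
p(t,\zeta)=k^2+(\eta-kt)^2,\qquad h(t,\zeta)=\frac{|k|}{\sqrt{p(t,\zeta)}},
\]
with $h=0$ when $k=0$. Thus $\hat f=-p\hat\phi$. By the triangle inequality,
\begin{equation}\label{eq:p}
p\ge k^2\ge1,\qquad \jb t\lesssim\jb\zeta\sqrt p,\qquad
|\zeta|\lesssim\sqrt p+|k|t\qquad\text{for }k\ne0 .
\end{equation}

\subsection{The main energy}
Fix equally spaced radii $\la'<\la_1<\la_2<\la_3<\la_0$, and put
\[
a=\min\{s-\tfrac13,\tfrac14\},\qquad \la(t)=\la_2+(\la_3-\la_2)\jb t^{-a},\qquad
\kappa=1+(|\beta_1|+|\beta_2|)^2 .
\]
Let $W_\la(\zeta)=e^{\la\jb\zeta^s}\jb\zeta^{10}$ and $\|g\|_\la=\|W_\la g\|_2$. The weight is
\[
A(t,\zeta)=W_{\la(t)}(\zeta)\,B(t,\zeta)\,M(t,\zeta).
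\]
Here $B=1$ if $kt=0$, and otherwise
\begin{equation}\label{eq:defB}
B=1+\delta\,\frac t{k^2}\,\chi^3,\qquad
\chi=\Big(1-2\Big|\frac\eta t-k\Big|\Big)_+ ,
\end{equation}
with a constant $\delta\in(0,1]$ fixed in Proposition~\ref{prop:A}. The last factor is
\[
M=\exp\Big(-\kappa\int_0^t\Gamma(\tau,\zeta)\,d\tau\Big),\qquad
\Gamma(t,k,\eta)=\sum_{j\in\Z}\jb j^{-4}\,h(t,k+j,\eta)^2 .
\]
Since $\int_0^\infty h^2\,dt\le\pi$, we have $M\approx1$. The weight $A$ is even in $\zeta$
and locally Lipschitz in $t$. We define the rate
\[
r(t,\zeta)=\tfrac12|\dot\la(t)|\jb\zeta^s+\kappa\,\Gamma(t,\zeta),
\]
which satisfies
\begin{equation}\label{eq:r}
r\gtrsim\jb t^{-5/4}\jb\zeta^s,\qquad r\ge\kappa h^2 .
\end{equation}
The energy and the dissipation are
\[
E=\|Af\|_2^2+\|A\rho\|_2^2,\qquad
D=\|\na_LAf\|_2^2+\|\sqrt r\,Af\|_2^2+\|\sqrt r\,A\rho\|_2^2 .
\]

\subsection{Main propositions and the bootstrap}\label{sec:boot}
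The next three propositions are proved in Sections~\ref{sec:weights}, \ref{sec:zero}
and~\ref{sec:NL}, respectively.

\begin{proposition}\label{prop:A}
One can fix $\delta$, depending only on $s,\la_0,\la'$, so that $\pa_tA\le-rA$.
\end{proposition}

\begin{proposition}\label{prop:zero}
Assume \eqref{eq:data}, and suppose that $E\le\bar E$ on $[0,T]$. Then on $[0,T]$,
\[
\|\hat\phi_0(t)\|_{L^\infty}+\jb t^{5/4}\|f_0(t)\|_{\la(t)}\lesssim\ep+\bar E .
\]
\end{proposition}

\begin{proposition}\label{prop:NL}
For $q\in\{f,\rho\}$,
\[
\big|\big(Aq,A(U\cdot\na q)\big)\big|\lesssim
\big(\sqrt E+\jb t^{5/4}\|f_0\|_{\la(t)}\big)D .
\]
\end{proposition}

We now close the energy estimate. Appendix~\ref{app} justifies the computation and
constructs the solution. By \eqref{eq:frame} and Proposition~\ref{prop:A},
\[
\tfrac12\dot E+D\le\big|\beta_1(Af,A\pa_z\rho)\big|+\big|\beta_2(A\rho,A\pa_z\phi)\big|
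+\sum_{q\in\{f,\rho\}}\big|\big(Aq,A(U\cdot\na q)\big)\big| .
\]
For $k\ne0$ we have $|k|/p\le|k|=h\sqrt p$. By \eqref{eq:r}, the two linear terms
together are at most
\[
(|\beta_1|+|\beta_2|)\,\|\na_LAf\|_2\,\|hA\rho\|_2
\le\|\na_LAf\|_2\,\|\sqrt r\,A\rho\|_2\le\tfrac12D .
\]
Since $A(0,\cdot)=W_{\la_3}$, the hypothesis \eqref{eq:data} gives $E(0)\le C_0\ep^2$. On
any interval $[0,T]$ where $E\le2C_0\ep^2$, Propositions~\ref{prop:zero} and~\ref{prop:NL}
give
\[
\dot E+D\le C\ep D .
\]
If $C\ep_0\le1$, then $E$ is nonincreasing on that interval. By continuity,
$E\le C_0\ep^2$ for all time. Also $|\hat\phi|\le|\hat f|$ unless $k=0$ and $|\eta|<1$.
Together with Proposition~\ref{prop:zero}, this shows that for all $t\ge0$,
\begin{equation}\label{eq:unif}
\|f\|_{\la_2}+\|\rho\|_{\la_2}+\|\phi\|_{\la_2}+\jb t^{5/4}\|f_0\|_{\la_2}\lesssim\ep .
\end{equation}

\subsection{Conclusion of the proof}
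For $n\ge0$ let $\|g\|_{(n)}=\|\jb\na^ng\|_{\la_1}$. These are algebra norms, by
\eqref{eq:W1} below and Young's inequality, and $\|g\|_{(n)}\lesssim_n\|g\|_{\la_2}$. So by
\eqref{eq:unif}, the forcing $G=-\beta_1\pa_z\rho-U\cdot\na f$ in the vorticity equation
satisfies $\|G\|_{(n)}\lesssim_n\ep$ for every $n$.

\subsubsection*{Decay of the nonzero modes}
For $k\ne0$ we have $\pa_t\hat f+p\hat f=\hat G$. With $X=\eta-kt$ and $Y=\eta-k\tau$, where
$0\le\tau\le t$,
\[
\int_\tau^tp(\tau',\zeta)\,d\tau'=(t-\tau)\Big(k^2+\frac{X^2+XY+Y^2}3\Big)
\ge\frac{t-\tau}4\,p(t,\zeta).
\]
By \eqref{eq:p}, it follows that
\[
e^{-\int_\tau^tp}\lesssim\big(1+(t-\tau)p(t,\zeta)\big)^{-2}
\lesssim\jb\zeta^4\big(1+(t-\tau)\jb t^2\big)^{-2}.
\]
Both the value of $(1+(t-\tau)\jb t^2)^{-2}$ at $\tau=0$ and its integral over
$\tau\in[0,t]$ are $O(\jb t^{-2})$. Duhamel's formula therefore gives
$\|f_{\ne}\|_{(n)}\lesssim_n\ep\jb t^{-2}$ for every $n$. Using \eqref{eq:p} again,
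\begin{equation}\label{eq:phi}
\|\na_L\phi_{\ne}\|_{(n)}\lesssim_n\ep\jb t^{-3},\qquad
\|\phi_{\ne}\|_{(n)}\lesssim_n\ep\jb t^{-4}.
\end{equation}
Since $u^x_{\ne}=-(\pa_y-t\pa_z)\phi_{\ne}$ and $u^y=\pa_z\phi_{\ne}$, this proves
\eqref{eq:decay}.

\subsubsection*{Convergence of the density}
We need the following lemma, which is proved in Section~\ref{sec:comp}.

\begin{lemma}\label{lem:comp}
There is $c>0$ such that, if $\Phi\in L^2(\R)$ is real and $\|\pa_y\Phi\|_{\la_1}\le c$, then
\[
\|g(z+\Phi(y),y)\|_{\la'}\le\|g\|_{\la_1}\qquad\text{for all real }g.
\]
\end{lemma}

The function $\Phi(t,\cdot)$ of Theorem~\ref{thm} is in $L^2$, and
$\pa_y\Phi=-\int_0^tf_0\,d\tau$. By \eqref{eq:unif}, $\|\pa_y\Phi\|_{\la_1}\lesssim\ep$, so the
lemma applies for all $t$ if $\ep_0$ is small. Let
\[
\Theta(t,z,y)=\rho(t,z+\Phi,y)=\theta(t,z+ty+\Phi,y).
\]
Since $\pa_t\Phi=u^x_0$, the mean flow cancels in \eqref{eq:frame}:
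\[
\pa_t\Theta=H(t,z+\Phi,y),\qquad H=\beta_2\pa_z\phi_{\ne}-\na^\perp\phi_{\ne}\cdot\na\rho .
\]
By Lemma~\ref{lem:comp}, \eqref{eq:unif} and \eqref{eq:phi},
\[
\|\pa_t\Theta\|_{\la'}\le\|H\|_{\la_1}\lesssim(|\beta_2|\ep+\ep^2)\jb t^{-4}.
\]
Hence $\theta_\infty=\theta_{in}+\int_0^\infty\pa_t\Theta\,dt$ satisfies
$\|\theta_\infty\|_{\cG^{\la'}}\lesssim\ep$ and \eqref{eq:scat}.

Finally, $\pa_t\Theta_0=H_0=-\pa_y(\rho\,\pa_z\phi)_0$, and
\[
\|(\rho\,\pa_z\phi)_0\|_{W^{1,1}}\lesssim\|\rho\|_{H^1}\|\pa_z\phi\|_{H^1}
\lesssim\ep^2\jb t^{-4}.
\]
So $(\theta_\infty-\theta_{in})_0$ is the derivative of a function in $W^{1,1}(\R)$. It is
therefore integrable with integral zero. This completes the proof of
Theorem~\ref{thm}.\qed

\section{Growth mechanism and properties of the weights}\label{sec:weights}

We first explain the choice of $B$; this paragraph is only motivation. Viscosity makes
$|\hat f|$ comparable to $|k||\hat\rho|/p$. Near the critical time $t=\eta/k$, the mode
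$(k,\eta)$ of the density then excites its neighbors with a factor of size
$\ep\,\eta/k^3\approx\ep\,t/k^2$. To compensate, $B$ raises the weight of this mode by about
$1+t/k^2$. Consecutive critical times are about $t/k$ apart, so $\log B$ must change at a
rate of about
\[
\frac kt\log\Big(1+\frac t{k^2}\Big)\lesssim\frac kt\Big(\frac t{k^2}\Big)^{1/3}
\approx\frac{\eta^{1/3}}t .
\]
A shrinking radius can absorb this rate when $s>\frac13$.

\subsection{The Gevrey weight}
\begin{lemma}
Let $W=W_\la$ with $0\le\la\le\la_0$. Then
\begin{align}
W(\mu+\nu)&\lesssim\jb\nu^{-10}W(\mu)W(\nu)&&\text{if }|\nu|\le2|\mu|,\label{eq:W1}\\
|W(\mu+\nu)-W(\nu)|&\lesssim|\mu|\jb\nu^{s-1}\jb\mu^{-10}W(\mu)W(\nu)
&&\text{if }|\mu|\le\tfrac12|\nu|.\label{eq:W2}
\end{align}
\end{lemma}
\begin{proof}
For \eqref{eq:W1}, use $\jb{\mu+\nu}^s\le\jb\mu^s+\jb\nu^s$ and $\jb{\mu+\nu}\le3\jb\mu$. For
\eqref{eq:W2}, integrate $\na W$ along the segment from $\nu$ to $\nu+\mu$. On this segment
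$W\lesssim e^{\la\jb\mu^s}W(\nu)$ and $|\na\log W|\lesssim\jb\nu^{s-1}$.
\end{proof}

\subsection{The weight $B$}
\begin{lemma}
Let $k\ne0$. With an absolute constant $C$,
\begin{equation}\label{eq:B1}
|\pa_tB|\le C\delta^{1/3}\jb t^{-1-a}\jb\zeta^s\,B .
\end{equation}
Moreover, for fixed $\delta$,
\begin{gather}
\jb\zeta(B-1)\lesssim\jb t^2,\qquad|k\,\pa_\eta B|\lesssim1,\label{eq:B2}\\
B\le1+k^{-2}|\eta-lt|\qquad\text{for every integer }l\ne k,\label{eq:B3}\\
\jb t\lesssim|k|\sqrt p\;B.\label{eq:B4}
\end{gather}
\end{lemma}
\begin{proof}
Where $\chi>0$ we have $\frac12|k|t\le|\eta|\le\frac32|k|t$. Hence
$\jb\zeta\approx|k|\jb t$, $|\pa_t\chi|\le3|k|/t$ and $|\pa_\eta\chi|\le2/t$ there. This
gives \eqref{eq:B2}, and also $|\pa_tB|\le10\,\delta\chi^2/|k|$. Since
$\delta\chi^3/k^2\le1$, we have
\begin{equation}\label{eq:Blow}
B\ge\delta\jb t\chi^3/k^2 .
\end{equation}
Dividing by $B\ge B^{2/3}$, we find that where $\chi>0$,
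\[
\frac{|\pa_tB|}B\le10\,\delta^{1/3}\,\frac{(|k|\jb t)^{1/3}}{\jb t}
\le10\,\delta^{1/3}\,\frac{(|k|\jb t)^s}{\jb t^{1+a}},
\]
because $a\le s-\frac13$. This proves \eqref{eq:B1}.

For \eqref{eq:B3}, note that $k^2(B-1)\le t\chi\le(t-|\eta-kt|)_+$, and that
$t\le|\eta-kt|+|\eta-lt|$ for $l\ne k$.

For \eqref{eq:B4}, if $|\eta-kt|\ge t/4$, then $\sqrt p\gtrsim\jb t$. Otherwise
$\chi\ge\frac12$, and \eqref{eq:Blow} gives $\jb t\lesssim k^2B\le|k|\sqrt p\,B$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:A}]
We have $\pa_t\log A=-|\dot\la|\jb\zeta^s-\kappa\Gamma+\pa_tB/B$, and
$|\dot\la|=a(\la_3-\la_2)\jb t^{-1-a}$. By \eqref{eq:B1}, it suffices to take
$C\delta^{1/3}\le\frac12a(\la_3-\la_2)$.
\end{proof}

\subsection{The weight $M$ and commutator bounds}
\begin{lemma}
Let $m=BM$. For all frequencies,
\begin{align}
\jb\nu\,|m(\mu+\nu)-m(\nu)|&\lesssim\jb t^2\jb\mu\,m(\nu),\label{eq:m1}\\
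|k|\,|m(k,\eta)-m(k,\eta')|&\lesssim|\eta-\eta'|\,m(k,\eta'),\label{eq:m2}\\
h(\mu)+\jb t^{-1}&\lesssim\jb\nu^3\sqrt{r(\mu+\nu)}.\label{eq:m3}
\end{align}
\end{lemma}
\begin{proof}
Since $B\ge1$ and $M\approx1$, it suffices to prove \eqref{eq:m1} and \eqref{eq:m2} with $B$
or $M$ on the left, and without the factor $m$ on the right. For $B$, both follow from
\eqref{eq:B2} and $\jb\nu\le\jb\mu\jb{\mu+\nu}$.

For $M$, write $M=\exp\big(-\kappa\sum_j\jb j^{-4}\alpha(k+j,\eta)\big)$, where
\[
\alpha(k,\eta)=\int_0^t\frac{k^2\,d\tau}{k^2+(\eta-k\tau)^2}\in[0,\pi].
\]
This function is smooth on $\R^2\setminus\{0\}$ and vanishes for $k=0$. For $k\ne0$ it equals
$\arctan\frac\eta k-\arctan(\frac\eta k-t)$. Therefore
\[
\na\alpha=(-\eta,k)\Big(\frac1{p(0,\zeta)}-\frac1{p(t,\zeta)}\Big).
\]
As $|\zeta|\le2\jb t\sqrt{p(t,\zeta)}$ on all of $\R^2$, we get
$|\na\alpha|\lesssim\jb t^2/|\zeta|$ and $|k\,\pa_\eta\alpha|\le1$. It follows that
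\[
\jb\nu\,|\alpha(\mu+\nu)-\alpha(\nu)|\lesssim\jb t^2\jb\mu,\qquad
|k|\,|\alpha(k,\eta)-\alpha(k,\eta')|\le|\eta-\eta'| .
\]
In the first bound we use $0\le\alpha\le\pi$ if $\jb\nu\le2\jb\mu$, and the mean value theorem
otherwise. Shifting the argument of $\alpha$ by $(j,0)$ costs at most a factor $\jb j$ in
each bound, since $\jb\nu\le\jb j\jb{\nu+(j,0)}$, and $|k|\le\jb j|k+j|$ when $k+j\ne0$.
Summing against $\jb j^{-4}$ gives both bounds for $M$.

For \eqref{eq:m3}, let $\mu=(l,\xi)$ and $\mu+\nu=(k,\eta)$. If $l\ne0$, then
$h(l,\xi)^{-1}=\sqrt{1+(t-\xi/l)^2}$, and so
\[
h(l,\xi)\le\jb{\eta-\xi}\,h(l,\eta)\le\jb{\eta-\xi}\jb{k-l}^2\sqrt{\Gamma(k,\eta)} .
\]
Also $\jb t^{-1}\lesssim\sqrt r$ by \eqref{eq:r}.
\end{proof}

\section{The zero mode}\label{sec:zero}

\begin{proof}[Proof of Proposition~\ref{prop:zero}]
We first claim that
\begin{equation}\label{eq:N}
W_{\la(t)}(0,\eta)\,|\hat N(t,\eta)|\lesssim\frac{E(t)}{\jb t(\jb t+|\eta|)}
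\le\frac{E(t)}{\jb t^{5/4}\jb\eta^{3/4}} .
\end{equation}
Write $\mu=(l,\xi)$ and $\nu=(-l,\eta-\xi)$. By \eqref{eq:heat} and symmetry in $\mu,\nu$,
\[
|\hat N(\eta)|\lesssim\int_{l\ne0,\ |\nu|\le|\mu|}
\frac{|\hat f(\mu)|\,|\hat f(\nu)|}{\sqrt{p(\mu)p(\nu)}}\,d\mu .
\]
In this region $|\eta|\le2|\mu|$ and $|l|\le|\nu|$. So \eqref{eq:p} and \eqref{eq:B4} give
\[
\jb t+|\eta|\lesssim\sqrt{p(\mu)}+|l|\jb t\lesssim\jb\nu^2\sqrt{p(\mu)}\,B(\mu),\qquad
\jb t\lesssim\jb\nu\sqrt{p(\nu)} .
\]
Combining these with \eqref{eq:W1}, we obtain
\[
\frac{W_{\la(t)}(0,\eta)}{\sqrt{p(\mu)p(\nu)}}\lesssim\frac{A(\mu)A(\nu)}{\jb t(\jb t+|\eta|)} .
\]
The Cauchy--Schwarz inequality now gives \eqref{eq:N}.

By \eqref{eq:heat},
\[
\hat\phi_0(t,\eta)=e^{-t\eta^2}\hat\phi_0(0,\eta)
+\int_0^te^{-(t-\tau)\eta^2}\hat N(\tau,\eta)\,d\tau ,
\]
and $|\hat\phi_0(0,\eta)|\lesssim\ep$ by \eqref{eq:data}. So \eqref{eq:N} gives
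$|\hat\phi_0|\lesssim\ep+\bar E$.

To estimate $\hat f_0=-\eta^2\hat\phi_0$, multiply the formula by $\eta^2W_{\la(t)}(0,\eta)$.
The first term is $O(\ep\,\eta^2e^{-t\eta^2})$ for $|\eta|\le1$. Its $L^2$ norm over
$|\eta|\ge1$ is $O(\ep e^{-t})$. Hence its full $L^2$ norm is $O(\ep\jb t^{-5/4})$.

Since $W_{\la(t)}\le W_{\la(\tau)}$ for $\tau\le t$, the second term is
$O(\bar E\jb\eta^{-3/4}J)$, where
\[
J=\int_0^t\eta^2e^{-(t-\tau)\eta^2}\jb\tau^{-5/4}\,d\tau
\lesssim\min\big\{1,\ \eta^2e^{-t\eta^2/2}+\jb t^{-5/4}\big\} .
\]
The last bound comes from splitting the integral at $t/2$. Now $\jb\eta^{-3/4}\in L^2(\R)$
and $\|\eta^2e^{-t\eta^2/2}\|_{L^2}\approx t^{-5/4}$. So the second term has $L^2$ norm
$O(\bar E\jb t^{-5/4})$.
\end{proof}

\section{Estimate of the nonlinear terms}\label{sec:NL}

In this section $\mu=(l,\xi)$ is the frequency of the velocity, $\nu$ is the frequency of
$q$, and $\zeta=\mu+\nu=(k,\eta)$. We write $W=W_{\la(t)}$. Since $\na\cdot U=0$, we have
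$(Aq,U\cdot\na Aq)=0$. Subtracting this term gives
\begin{equation}\label{eq:tri}
\big|\big(Aq,A(U\cdot\na q)\big)\big|\lesssim
\iint K\,|A\hat q(\zeta)|\,|A\hat f(\mu)|\,|A\hat q(\nu)|\,d\mu\,d\nu ,
\end{equation}
where
\[
K=\frac{|A(\zeta)-A(\nu)|}{A(\mu)A(\nu)}\cdot\frac{|\mu\wedge\nu|}{p(\mu)},\qquad
\mu\wedge\nu=l\eta-k\xi .
\]

\begin{lemma}\label{lem:K}
Let $w=\jb\mu^{-2}+\jb\nu^{-2}$. Then
\begin{align}
K&\lesssim w\,\jb\zeta^{s/2}\jb\nu^{s/2}&&\text{if }l=0,\label{eq:K0}\\
K&\lesssim w\sqrt{r(\zeta)}\,\big(\sqrt{r(\nu)}+\sqrt{p(\mu)}\,\big)&&\text{if }l\ne0.
\label{eq:K1}
\end{align}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{prop:NL}]
Since $\jb\cdot^{-2}\in L^2(\Z\times\R)$, the Young and Cauchy--Schwarz inequalities give
\begin{equation}\label{eq:Young}
\iint w\,F_1(\zeta)F_2(\mu)F_3(\nu)\,d\mu\,d\nu\lesssim\|F_1\|_2\|F_2\|_2\|F_3\|_2 .
\end{equation}
By Lemma~\ref{lem:K}, the right side of \eqref{eq:tri} is thus bounded by a constant times
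\[
\|Af_0\|_2\,\|\jb\na^{s/2}Aq\|_2^2+\|Af\|_2\,\|\sqrt r\,Aq\|_2^2
+\|Aq\|_2\,\|\na_LAf\|_2\,\|\sqrt r\,Aq\|_2 .
\]
The last two terms are at most $\sqrt E\,D$. The first is
$O(\jb t^{5/4}\|f_0\|_{\la(t)}D)$, by \eqref{eq:r} and because $B=1$ on the zero mode.
\end{proof}

We prove Lemma~\ref{lem:K} separately in two regions.

\subsection{Reaction: $|\nu|<2|\mu|$}
We bound $A(\zeta)$ using \eqref{eq:W1}, and we use
$A(\mu)\gtrsim\jb\nu^{10}B(\mu)$ for the term containing $A(\nu)$. This gives
\begin{equation}\label{eq:reac}
K\lesssim\jb\nu^{-10}\,\frac{B(\zeta)}{B(\mu)}\cdot\frac{|\mu\wedge\nu|}{p(\mu)} .
\end{equation}

\emph{Case $l=0$.} Here $|\mu\wedge\nu|/p(\mu)=|k|/|\xi|$, so we may assume $k\ne0$. Then
$|\xi|>\frac12|\nu|\ge\frac12|k|\ge\frac12$. By \eqref{eq:B3} with $l=0$,
\[
B(\zeta)\le1+|\eta|\le1+3|\xi|\lesssim|\xi| .
\]
Hence $K\lesssim\jb\nu^{-9}$, which implies \eqref{eq:K0}.

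\emph{Case $l\ne0$, $k=l$.} Here $|\mu\wedge\nu|=|l||\nu|$, and
$B(\zeta)\lesssim\jb\nu B(\mu)$ by \eqref{eq:B2}. Since $p(\mu)\ge1$,
\[
K\lesssim\jb\nu^{-8}|l|=\jb\nu^{-8}\,h(\mu)\sqrt{p(\mu)} .
\]
Now \eqref{eq:m3} gives \eqref{eq:K1}.

\emph{Case $l\ne0$, $k\ne l$.} This case contains the echoes. If $k\ne0$, then
$|l|\le\jb\nu|k|$ and $|\eta-lt|\le\jb\nu\sqrt{p(\mu)}$. As $\sqrt{p(\mu)}\ge|l|$, the bound
\eqref{eq:B3} gives
\[
B(\zeta)\lesssim\jb\nu^3\sqrt{p(\mu)}/|l| .
\]
This also holds for $k=0$, where $B(\zeta)=1$. Combining it with \eqref{eq:B4} at the
frequency $\mu$, we obtain the key inequality
\[
\frac{B(\zeta)}{B(\mu)}\lesssim\jb\nu^3\,\frac{p(\mu)}{\jb t}.
\]
Insert this in \eqref{eq:reac}, and use $|\mu\wedge\nu|\le|\mu||\nu|$ and \eqref{eq:p}:
\[
K\lesssim\jb\nu^{-6}\,\frac{\sqrt{p(\mu)}+|l|t}{\jb t}
\le\jb\nu^{-6}\big(\jb t^{-1}+h(\mu)\big)\sqrt{p(\mu)} .
\]
Again \eqref{eq:m3} gives \eqref{eq:K1}.

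\subsection{Transport: $|\mu|\le\frac12|\nu|$}
Here $\jb\zeta\approx\jb\nu$. Write
\[
A(\zeta)-A(\nu)=\big(W(\zeta)-W(\nu)\big)m(\nu)+W(\zeta)\big(m(\zeta)-m(\nu)\big).
\]
Apply \eqref{eq:W2} to the first term, and \eqref{eq:W1} with $\mu$ and $\nu$ exchanged to
the second. Since $A(\mu)\gtrsim W(\mu)$,
\begin{equation}\label{eq:tran}
K\lesssim\jb\mu^{-10}\Big(|\mu|\jb\nu^{s-1}+\frac{|m(\zeta)-m(\nu)|}{m(\nu)}\Big)
\frac{|\mu\wedge\nu|}{p(\mu)} .
\end{equation}

\emph{Case $l=0$.} The last factor is $|k|/|\xi|$, and $|\mu|=|\xi|$, $|k|\le|\nu|$. By
\eqref{eq:m2}, $K\lesssim\jb\mu^{-10}\jb\nu^s$. This gives \eqref{eq:K0}.

\emph{Case $l\ne0$.} We use $|\mu\wedge\nu|\le|\mu||\nu|$ and \eqref{eq:m1}, and then
$p(\mu)^{-1/2}\lesssim\jb\mu/\jb t$ from \eqref{eq:p}:
\[
K\lesssim\jb\mu^{-8}\,\frac{\jb\nu^s+\jb t^2}{p(\mu)}
\lesssim\jb\mu^{-5}\Big(\frac{\jb\nu^s}{\jb t^2}+\frac{\sqrt{p(\mu)}}{\jb t}\Big).
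\]
By \eqref{eq:r}, this gives \eqref{eq:K1}. Lemma~\ref{lem:K} is proved.\qed

\subsection{Composition with a shear}\label{sec:comp}
\begin{proof}[Proof of Lemma~\ref{lem:comp}]
Let $\la'\le\la\le\la_1$. Apply \eqref{eq:tri} with $U=(\Phi,0)$, $f=-\pa_y\Phi$, and $W_\la$
in place of $A$. Only $l=0$ occurs. The bounds \eqref{eq:reac} and \eqref{eq:tran} hold with
$B=m=1$, so \eqref{eq:K0} still holds. By \eqref{eq:Young},
\[
\big|\big(W_\la q,W_\la(\Phi\,\pa_zq)\big)\big|
\le C\|\pa_y\Phi\|_{\la_1}\|\jb\na^{s/2}q\|_\la^2 .
\]
The function $q(\tau)=g(z+\tau\Phi(y),y)$ solves $\pa_\tau q=\Phi\,\pa_zq$. With
$\ell(\tau)=\la_1-\tau(\la_1-\la')$ for $0\le\tau\le1$, we obtain
\[
\frac12\frac d{d\tau}\|q\|_{\ell(\tau)}^2
\le\big(Cc-(\la_1-\la')\big)\|\jb\na^{s/2}q\|_{\ell(\tau)}^2 .
\]
This is nonpositive for $c=(\la_1-\la')/C$. Compare $\tau=0$ with $\tau=1$.
\end{proof}

\appendix
\section{Justification of the energy estimates}\label{app}

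Let $P_n$ be the Fourier projection onto $|\zeta|\le n$. Apply $P_n$ to the initial data and
to the nonlinear terms in \eqref{eq:frame} and \eqref{eq:heat}. The result is an ordinary
differential equation for $(\phi_0,f_{\ne},\rho)$ in $(P_nL^2)^3$, with a locally Lipschitz
right side. The data lie in this space, because $\hat\phi_0(0,\cdot)$ is bounded.

For its solution, $E$ is finite and locally Lipschitz in time. The projection $P_n$ drops
out of the energy identity, and it can only decrease $|\hat N|$. So the argument of
Section~\ref{sec:boot} applies unchanged. The solution is therefore global and satisfies
\eqref{eq:unif}, uniformly in $n$.

By the equations, its time derivative is bounded in every Sobolev space, locally uniformly
in time. By the Arzel\`a--Ascoli theorem, a subsequence converges with all spatial
derivatives on compact sets. The limit solves \eqref{eq:frame}, and it satisfies
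\eqref{eq:unif} by weak lower semicontinuity. It gives the only solution of \eqref{eq:sys}
with $(u,\theta)\in L^\infty_{\rm loc}([0,\infty);H^3)$. Indeed, the velocity and density of
such a solution are Lipschitz, so the usual $L^2$ estimate for the difference of two
solutions and Gronwall's inequality apply.

The computation in Section~\ref{sec:comp} is justified in the same way. One applies it to
$\pa_\tau q_n=P_n(\Phi\,\pa_zq_n)$ with $q_n(0)=P_ng$, and passes to the limit. The limit
solves $\pa_\tau q=\Phi\,\pa_zq$, so it equals $g(z+\tau\Phi(y),y)$.

\end{document}
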